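\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{summarythm}{Theorem 1 (Summary)}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\les}{\lesssim}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Sobolev stability threshold estimate\\
for 3D Couette flow in a homogeneous magnetic field}
\author{Claude}
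\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liss proved that Couette flow on $\T\times\R\times\T$, placed in a strong
magnetic field $\alpha(\sigma,0,1)$ with $\sigma$ Diophantine, is stable under
Sobolev perturbations of size $\epsilon\ll\nu$, where $\nu$ is the common value
of the viscosity and the resistivity. We give a short, self-contained proof of
this theorem, including its estimates on enhanced dissipation, inviscid damping
and the suppression of lift-up. The main step is an elementary ODE bound: between
times $\tau$ and $t$, the ideal linearized flow amplifies a Fourier mode of
Alfv\'en frequency $\omega$ by at most $C(1+\min\{t-\tau,|\omega|^{-1}\})$, with
$C$ universal. The nonlinear problem then reduces to Duhamel's formula, the
standard product estimate and a contraction mapping. The argument also lowers the
regularity required of the data from $H^{13+3n}$ to $H^{2+n}$, where $n$ is the
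Diophantine exponent.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Problem statement and background}

The incompressible MHD equations on $\T\times\R\times\T$, where $\T=\R/\Z$, with
viscosity and resistivity both equal to $\nu\in(0,1]$, are
\[
\begin{cases}
\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-\tilde b\cdot\nabla\tilde b
  =-\nabla\tilde p+\nu\Delta\tilde u,\\
\partial_t\tilde b+\tilde u\cdot\nabla\tilde b-\tilde b\cdot\nabla\tilde u
  =\nu\Delta\tilde b,\\
\nabla\cdot\tilde u=\nabla\cdot\tilde b=0.
\end{cases}
\]
They admit the steady state $\tilde u=(y,0,0)$, $\tilde b=\alpha(\sigma,0,1)$.
Let $\partial_\sigma=\sigma\partial_x+\partial_z$ and $e_1=(1,0,0)$, let $\Leray$
be the Leray projector, and let superscripts denote components. A perturbation
$(u,b)$ of the steady state obeys
\begin{equation}\label{eq:pert}
\begin{cases}
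\partial_tu+y\partial_xu-\alpha\partial_\sigma b+u^2e_1
 -2\nabla\Delta^{-1}\partial_xu^2-\nu\Delta u
 =-\Leray(u\cdot\nabla u-b\cdot\nabla b),\\
\partial_tb+y\partial_xb-\alpha\partial_\sigma u-b^2e_1-\nu\Delta b
 =-(u\cdot\nabla b-b\cdot\nabla u),\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_\ini,b_\ini).
\end{cases}
\end{equation}
The linear part of \eqref{eq:pert} permits transient growth, so the set of data
that stay near the steady state may shrink as $\nu\to0$. The transition threshold
problem asks for the least $\gamma$ such that data of size
$\epsilon\ll\nu^\gamma$ give global solutions that remain small. Here smallness
is measured in Sobolev norms of the \emph{profile} $W=(U,B)$, defined by
\begin{equation}\label{eq:profile}
W(t,X,Y,Z)=(u,b)(t,X+Yt,Y,Z).
\end{equation}

\subsection{Previous work}

For the 3D Navier--Stokes equations, Bedrossian, Germain and Masmoudi \cite{BGM}
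obtained $\gamma\le3/2$ with Sobolev bounds on a profile, and Wei and Zhang
\cite{WZ} obtained $\gamma\le1$ for $H^2$ data.

The subject of this paper is the theorem of Liss \cite[Theorem 1]{Liss} that
$\gamma\le1$ for \eqref{eq:pert} when $\alpha$ is large and $\sigma$ is
Diophantine. His proof estimates the Laplacians of the Els\"asser variables with
the help of five time-dependent Fourier multipliers. It closes ten bootstrap
hypotheses at four levels of regularity, and it integrates by parts in time inside
the nonlinear energy estimates.

Rao, Zhang and Zi \cite{RZZ} extended the result to unequal viscosity and
resistivity (we rely on the account of their work in \cite{WXZ}). Wang, Xu and
Zhang \cite{WXZ} proved $\gamma\le1$ for rational $\sigma$, again by a bootstrap
with multipliers and integration by parts in time. Knobel \cite{K3D} treated
$\sigma=0$ and data with zero $x$-average, and found a regime of stability with
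nonlinear transient growth for $5/6\le\gamma\le1$. We do not reprove these
extensions.

\subsection{Summary of main result}

The precise statement is in Sec.~\ref{sec:results}, after the linear analysis.

\begin{summarythm}
If $\sigma$ is Diophantine with exponent $n$, $\alpha$ is large in terms of
$\sigma$, and $N\ge n$, then data of size $\epsilon\ll\nu$ in $H^{N+2}$ give a
global solution of \eqref{eq:pert} whose profile stays $O(\epsilon)$ in
$H^{N+2-n}$. Its $x$-dependent part decays like $e^{-\nu^{1/3}t}$, and the second
components of that part decay like $\jap{t}^{-1}$ uniformly in $\nu$.
\end{summarythm}

\subsection{Brief discussion of results and ideas of the proof}

We separate the linear analysis completely from the nonlinear one. At each
frequency the ideal linearized system is an ODE, and the dissipation only
multiplies its solutions by a scalar factor. Proposition~\ref{prop:ode} bounds the
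propagator of this ODE from time $\tau$ to time $t$, in the Euclidean norm, both
by $C(1+t-\tau)$ and by $C(1+|\omega|^{-1})$. With enhanced dissipation, the first
bound costs a factor $\nu^{-1/3}$ and no derivatives. With the Diophantine
condition, the second costs $n$ derivatives and no power of $\nu$.

These bounds hold for the full vector $(U,B)$ and for every starting time, so they
can be inserted in Duhamel's formula. For the $x$-dependent modes we then need to
know only that the nonlinearity is the divergence of a product. Absorbing the
divergence by dissipation costs $\nu^{-1/2}$. Taking one factor in $L^2$ in time
costs $\nu^{-1/6}$. Only one factor has to be measured in the highest norm, which
costs $\nu^{-1/3}$. The threshold comes from $\frac12+\frac16+\frac13=1$.

Several ingredients are borrowed. From \cite{Liss} we take the Diophantine
condition, the pairing of a high norm that loses $\nu^{-1/3}$ with a low norm that
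does not, and the use of incompressibility for interactions between zero modes.
Space-time estimates for the forced linear problem are central in \cite{WZ}, and
the contraction argument is that of Fujita and Kato \cite{FK}. Sheared Fourier
modes go back to Kelvin \cite{Kelvin}, and the resulting ODEs for Alfv\'en waves
are familiar in physics; see, e.g., \cite{GC}. In the proof of
Proposition~\ref{prop:ode}, the unknown of Step~1 is a symmetrized variable of the
kind used in \cite{Dolce,WXZ}, and it is estimated by the Volterra argument of
one-dimensional scattering theory \cite{DT}. The corrected velocity of Step~4 is
modeled on Knobel's adapted velocity in two dimensions \cite{Kideal,Kecho}. What
we add is the uniform form of the propagator bounds, and the observation that they
suffice for the whole nonlinear theorem.

\subsection{Notations and conventions}

We write $A\les B$ if $A\le CB$ with a \emph{universal} constant $C$, and
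$A\les_sB$ if $C$ may depend on $s$. Vectors carry the Euclidean norm, and
$\jap{\cdot}=(1+|\cdot|^2)^{1/2}$. The Fourier transform is
\[
\hat f(\xi)=\int e^{-i(kX+\eta Y+lZ)}f\,dX\,dY\,dZ,\qquad
\xi=(k,\eta,l)\in2\pi\Z\times\R\times2\pi\Z.
\]
With $\int d\xi=\frac1{2\pi}\sum_{k,l}\int d\eta$, we set
$\|f\|_{H^s}^2=\int\jap{\xi}^{2s}|\hat f|^2\,d\xi$.\footnote{The weight in
\cite{Liss} is built from the $\ell^1$ norm of $\xi/2\pi$. The proof is the same
for that weight, including the uniformity of the constants in $N$ and $n$, because
\eqref{eq:omega} holds for it as written.}
Norms in time are taken over $[0,\infty)$. We put $f_0=\int_\T f\,dX$ and
$f_{\neq}=f-f_0$, and for $W=(U,B)$ we write $W^2=(U^2,B^2)$. In the variables of
\eqref{eq:profile} the gradient and the Laplacian become
\[
\nabla_L=(\partial_1^L,\partial_2^L,\partial_3^L)
=(\partial_X,\partial_Y-t\partial_X,\partial_Z),\qquad
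\Delta_L=\nabla_L\cdot\nabla_L .
\]
The symbol of $\nabla_L$ is $i\xi_t$, where $\xi_t=(k,\eta-kt,l)$. A pair $(U,B)$
is called \emph{solenoidal} if $\nabla_L\cdot U=\nabla_L\cdot B=0$.

\section{Linear effects}\label{sec:linear}

In terms of the profile, the linearization of \eqref{eq:pert} is
$\partial_tW=\cL W+\nu\Delta_LW$, where
\[
\cL W=\big(\alpha\partial_\sigma B-U^2e_1+2\nabla_L\Delta_L^{-1}\partial_XU^2,\ \
\alpha\partial_\sigma U+B^2e_1\big).
\]
Fix $\xi\ne0$ and let $\omega=\alpha(\sigma k+l)$. At this frequency the ideal
equation $\partial_tW=\cL W$ is the following system for
$w=(v,h)\in\mathbb{C}^3\times\mathbb{C}^3$:
\begin{equation}\label{eq:ode}
\dot v=i\omega h-v_2e_1+\frac{2k\,\xi_t}{|\xi_t|^2}\,v_2,\qquad
\dot h=i\omega v+h_2e_1 .
\end{equation}
For these vectors we write components as subscripts, to leave room for exponents,
and we put $w_2=(v_2,h_2)$. Let $S(t,\tau)$ be the propagator of \eqref{eq:ode},
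and let
\[
\Sigma_t=\{(v,h):\ \xi_t\cdot v=\xi_t\cdot h=0\}.
\]
Solutions satisfy $\frac{d}{dt}(\xi_t\cdot v)=i\omega\,\xi_t\cdot h$ and
$\frac{d}{dt}(\xi_t\cdot h)=i\omega\,\xi_t\cdot v$, so $S(t,\tau)$ maps
$\Sigma_\tau$ to $\Sigma_t$.

\subsection{Transient growth and the lift-up effect}

If $k=l=0$, then $\omega=0$ and $w_2=0$ on $\Sigma_\tau$, so $S(t,\tau)$ is the
identity on $\Sigma_\tau$. Otherwise, set
\[
\kappa=\sqrt{k^2+l^2},\qquad a=\frac{|k|}{\kappa}\le1,\qquad
\rho(t)=\frac{|\xi_t|}{\kappa}=\Big\langle\frac{\eta-kt}{\kappa}\Big\rangle\ge1 .
\]
The function $\rho$ is convex and satisfies
\begin{equation}\label{eq:rho}
|\dot\rho|\le a,\qquad \ddot\rho=\frac{a^2}{\rho^3},\qquad
\int_\R\frac{a}{\rho^2}\,dt\le\pi,\qquad a|t-r|\le\rho(t)\rho(r).
\end{equation}
The last of these is the inequality $|x-y|\le\jap{x}\jap{y}$. If
$\xi_t\cdot v=0$, then $|\eta-kt|\,|v_2|\le\kappa\,|(v_1,v_3)|$ by
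Cauchy--Schwarz, and the same holds for $h$. Hence
\begin{equation}\label{eq:div}
\rho(t)\,|w_2|\le|w|\qquad\text{for }w\in\Sigma_t .
\end{equation}

\begin{proposition}\label{prop:ode}
Let $(k,l)\neq(0,0)$, $\omega\in\R$ and $0\le\tau\le t$. Every solution of
\eqref{eq:ode} with $w(\tau)\in\Sigma_\tau$ satisfies
\begin{subequations}
\begin{align}
\kappa\,|w_2(t)|&\les|\xi|\,|w(\tau)|,\label{eq:S2}\\
|w(t)|&\les(1+t-\tau)\,|w(\tau)|,\label{eq:Stime}\\
|w(t)|&\les(1+|\omega|^{-1})\,|w(\tau)|\qquad\text{if }\omega\ne0.\label{eq:Sosc}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Normalize $|w(\tau)|=1$. Since $\dot\rho/\rho=-k(\eta-kt)/|\xi_t|^2$, the second
components solve
\begin{equation}\label{eq:second}
\dot v_2=i\omega h_2-2\frac{\dot\rho}{\rho}\,v_2,\qquad \dot h_2=i\omega v_2 .
\end{equation}

\emph{Step 1: $h_2$ is bounded.} Let $\phi=\rho h_2$. By \eqref{eq:second},
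\[
\dot\phi=\dot\rho\,h_2+i\omega\rho\,v_2,\qquad
\ddot\phi+\omega^2\phi=\ddot\rho\,h_2 .
\]
Variation of constants, with $\sin(\omega t)/\omega$ read as $t$ if $\omega=0$,
gives
\begin{align*}
\rho(t)h_2(t)={}&\rho(\tau)\big[h_2(\tau)\cos\omega(t-\tau)
   +iv_2(\tau)\sin\omega(t-\tau)\big]\\
&+\frac{\sin\omega(t-\tau)}{\omega}\,\dot\rho(\tau)h_2(\tau)
 +\int_\tau^t\frac{\sin\omega(t-r)}{\omega}\,\ddot\rho(r)h_2(r)\,dr .
\end{align*}
We estimate the three terms using \eqref{eq:rho} and \eqref{eq:div}. The first has
modulus at most $\rho(\tau)|w_2(\tau)|\le1$. The second has modulus at most
$a(t-\tau)/\rho(\tau)\le\rho(t)$. In the third, the factor multiplying $h_2(r)$
has modulus at most $(t-r)a^2\rho(r)^{-3}\le\rho(t)\,a\rho(r)^{-2}$. Dividing by
$\rho(t)$, we obtain
\[
|h_2(t)|\le2+\int_\tau^t\frac{a}{\rho(r)^2}\,|h_2(r)|\,dr .
\]
By Gr\"onwall's inequality and \eqref{eq:rho},
\begin{equation}\label{eq:K}
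|h_2(t)|\le K:=2e^\pi\qquad\text{for all }t\ge\tau .
\end{equation}

\emph{Step 2: proof of \eqref{eq:S2}.} By \eqref{eq:second},
$\frac{d}{dt}|w_2|^2=-4(\dot\rho/\rho)|v_2|^2$, which we rewrite as
\[
\frac{d}{dt}\big(\rho^4|w_2|^2\big)=|h_2|^2\,\frac{d}{dt}\rho^4 .
\]
Since $\rho$ is convex, $\dot\rho$ can change sign only from negative to positive.
The positive part of $\frac{d}{dt}\rho^4$ therefore has integral at most
$\rho(t)^4$ over $[\tau,t]$. With \eqref{eq:div} and \eqref{eq:K} this gives
$\rho(t)^4|w_2(t)|^2\le\rho(\tau)^2+K^2\rho(t)^4$, and so
\begin{equation}\label{eq:w2}
|w_2(t)|\le K+\frac{\rho(\tau)}{\rho(t)^2}.
\end{equation}
Convexity also gives $\rho(\tau)\le\max\{\rho(0),\rho(t)\}\le\rho(0)\rho(t)$. Thus
$|w_2(t)|\le(K+1)\rho(0)=(K+1)|\xi|/\kappa$.

\emph{Step 3: proof of \eqref{eq:Stime}.} The pressure term in \eqref{eq:ode} is
orthogonal to $v$, so
\[
\frac12\frac{d}{dt}|w|^2=\re\big(h_2\overline{h_1}-v_2\overline{v_1}\big)
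\le|w_2|\,|w| .
\]
Using \eqref{eq:w2}, the bound $\rho(\tau)\le\rho(r)+a(t-\tau)$ for
$r\in[\tau,t]$, and \eqref{eq:rho}, we get
\[
|w(t)|\le1+\int_\tau^t\Big(K+\frac1{\rho(r)}+(t-\tau)\frac{a}{\rho(r)^2}\Big)dr
\le1+(K+1+\pi)(t-\tau).
\]

\emph{Step 4: proof of \eqref{eq:Sosc}.} Let $\tilde v=v+(i\omega)^{-1}h_2e_1$.
This substitution removes both terms along $e_1$ from \eqref{eq:ode}:
\[
\dot{\tilde v}=i\omega h+\frac{2k\,\xi_t}{|\xi_t|^2}\,v_2,\qquad
\dot h=i\omega\tilde v .
\]
Since $\xi_t\cdot\tilde v=kh_2/(i\omega)$ and $v_2=\dot h_2/(i\omega)$,
\[
\frac{d}{dt}\big(|\tilde v|^2+|h|^2\big)
=\frac{4k}{|\xi_t|^2}\re\big(v_2\,\overline{\xi_t\cdot\tilde v}\big)
=\frac{2}{\omega^2}\,\frac{a^2}{\rho^2}\,\frac{d}{dt}|h_2|^2 .
\]
The function $a^2/\rho^2$ takes values in $[0,1]$ and has total variation at most
$2$. By an integration by parts and \eqref{eq:K}, the integral of the right-hand
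side over $[\tau,t]$ is at most $6K^2/\omega^2$. As $|\tilde v-v|\le K/|\omega|$
at both endpoints, we conclude that $|w(t)|\le1+(2+\sqrt6)K/|\omega|$.
\end{proof}

\subsection{Diophantine approximation}

Suppose that, for some $n\ge1$,
\begin{equation}\label{eq:dioph}
c:=\inf_{p,q\in\Z,\ q\ne0}|q|^n|q\sigma-p|>0,
\end{equation}
and that $\alpha\ge1/c$. Taking $q=1$ shows that $c\le1/2$, so $\alpha\ge1$ and
$|\omega|\ge1$ when $k=0$, $l\neq0$. When $k\ne0$, \eqref{eq:dioph} gives
\begin{equation}\label{eq:omega}
|\omega|^{-1}\le|k/2\pi|^n\le\jap{\xi}^n .
\end{equation}
By \eqref{eq:Sosc} and the trivial case $k=l=0$, it follows that for
$f\in\Sigma_\tau$ and $0\le\tau\le t$,
\begin{equation}\label{eq:Sdioph}
|S(t,\tau)f|\les|f|\quad(k=0),\qquad\qquad
|S(t,\tau)f|\les\jap{\xi}^n|f|\quad(k\ne0).
\end{equation}
The first bound expresses the suppression of the lift-up effect. It uses only
$\alpha\ge1$.

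\subsection{Inviscid damping}

Damping at the rate $\jap{t}^{-1}$ follows from incompressibility once the profile
is bounded. Let $k\ne0$, $t\ge0$ and $w\in\Sigma_t$. By \eqref{eq:rho},
$t/\rho(t)\le\rho(0)/a=|\xi|/|k|\le|\xi|$. Hence \eqref{eq:div} gives
$\jap{t}|w_2|\le\jap{\xi}|w|$, and every solenoidal pair $W$ satisfies
\begin{equation}\label{eq:damping}
\jap{t}\,\|W^2_{\neq}(t)\|_{H^m}\les\|W_{\neq}(t)\|_{H^{m+1}}\qquad(m\ge0).
\end{equation}

\subsection{Enhanced dissipation}

The propagator of the dissipative linear system is
\[
S_\nu(t,\tau)=e^{-\nu\int_\tau^t|\xi_r|^2dr}\,S(t,\tau).
\]
Put $\theta=\nu^{1/3}$ if $k\ne0$ and $\theta=0$ if $k=0$, and let
\[
\Gamma(t)=\frac\nu2|\xi_t|^2+\theta .
\]
We have $\int_\tau^t(\eta-kr)^2dr\ge k^2(t-\tau)^3/12$. With $x=\theta(t-\tau)$,
this gives $\frac\nu2\int_\tau^t|\xi_r|^2dr\ge x^3/24$. Since
$(1+x)e^{2x-x^3/24}$ is bounded for $x\ge0$,
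\begin{equation}\label{eq:enhanced}
\big(1+\theta(t-\tau)\big)\,e^{\theta(t-\tau)}\,e^{-\nu\int_\tau^t|\xi_r|^2dr}
\les e^{-\int_\tau^t\Gamma(r)\,dr}\qquad(0\le\tau\le t).
\end{equation}

\section{Statement of main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\nu\in(0,1]$, let $\sigma$ satisfy \eqref{eq:dioph} with $n\ge1$, and let
$\alpha\ge1/c$. Let $N\ge n$, and put $N'=N+1-n$ and $N''=N-n$. There is $c_0>0$,
depending only on $N$, with the following property. If $u_\ini,b_\ini$ are
divergence free and
\[
\|(u_\ini,b_\ini)\|_{H^{N+2}}=\epsilon\le c_0\nu,
\]
then \eqref{eq:pert} has a unique global solution with profile
$W=(U,B)\in C([0,\infty);H^{N+2})$, and
\begin{subequations}\label{eq:main}
\begin{align}
\|e^{\nu^{1/3}t}\Delta_{X,Z}W^2_{\neq}\|_{L^\infty H^N}
 +\nu^{1/6}\|\Delta_{X,Z}W^2_{\neq}\|_{L^2H^N}&\les\epsilon,\label{eq:mainA}\\
\|W^2_{\neq}\|_{L^2H^{N'}}
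 +\|\jap{t}\nabla_{X,Z}W^2_{\neq}\|_{L^\infty H^{N'-1}}&\les\epsilon,\label{eq:mainB}\\
\|e^{\nu^{1/3}t}\Delta_{X,Z}W_{\neq}\|_{L^\infty H^{N''}}
 +\nu^{1/6}\|\Delta_{X,Z}W_{\neq}\|_{L^2H^{N''}}&\les\epsilon,\label{eq:mainC}\\
\|(u_0,b_0)\|_{L^\infty H^{N+2}}
 +\nu^{1/2}\|\nabla(u_0,b_0)\|_{L^2H^{N+2}}&\les\epsilon.\label{eq:mainD}
\end{align}
\end{subequations}
The implicit constants are universal.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Liss} assumes $N\ge11+3n$ and $\alpha>c_1/c$. It asserts
\eqref{eq:main} with the weight $e^{\delta\nu^{1/3}t}$, with the smaller indices
$N'=N-4-2n$ and $N''=N-9-3n$, and with $H^N$ in \eqref{eq:mainD}. There $\delta$
and $c_1$ are some universal constants. That theorem is therefore contained in
Theorem~\ref{thm:main}, with $\delta=c_1=1$.
\end{remark}

\begin{remark}
The size of $\alpha$ enters only through \eqref{eq:Sdioph}, which holds for every
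$\alpha\ne0$ with an extra factor $1+(|\alpha|c)^{-1}$. So the theorem holds for
all $\alpha\neq0$ if $c_0$ and the implicit constants may depend on $|\alpha|c$.
\end{remark}

The proof also recovers the bound $\gamma\le4/3$ for arbitrary $\sigma$, which is
\cite[Corollary 1]{Liss}.

\begin{corollary}\label{cor:any}
Let $\nu\in(0,1]$, $\sigma\in\R$, $\alpha\ge1$ and $N\ge1$. If the data are
divergence free and
$\|(u_\ini,b_\ini)\|_{H^{N+2}}=\epsilon\le c_0(N)\nu^{4/3}$, then the solution of
\eqref{eq:pert} is global and satisfies \eqref{eq:mainA}, \eqref{eq:mainD} and
$\|e^{\nu^{1/3}t}W_{\neq}\|_{L^\infty H^{N+2}}\les\nu^{-1/3}\epsilon$.
\end{corollary}

\section{Preliminaries and outline of the proof}\label{sec:outline}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, and we write
\[
s=N+2\ge n+2,\qquad \lambda(t)=e^{\nu^{1/3}t},\qquad W_\ini=(u_\ini,b_\ini).
\]

\subsection{Reformulation of the equations}

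Let $\Leray_t=I-\nabla_L\Delta_L^{-1}\nabla_L\cdot{}$, and let $|\nabla_L|$ have
symbol $|\xi_t|$. For solenoidal pairs $W=(U,B)$ and $W'=(U',B')$, define
\begin{equation}\label{eq:Q}
\cQ(W,W')=-\sum_{j=1}^3|\nabla_L|^{-1}\partial_j^L
\Big(\Leray_t(U^jU'-B^jB'),\ \Leray_t(U^jB'-B^jU')\Big).
\end{equation}
This is a solenoidal pair. The multipliers in \eqref{eq:Q} have norm at most one,
so at every frequency
\begin{equation}\label{eq:Qbound}
\big|\widehat{\cQ(W,W')}\big|\les\big|\widehat{W\otimes W'}\big| .
\end{equation}
The field $\sum_j\partial_j^L(U^jB-B^jU)=U\cdot\nabla_LB-B\cdot\nabla_LU$ has zero
$\nabla_L$-divergence, so $\Leray_t$ leaves it unchanged. Thus \eqref{eq:pert} is
equivalent to the following problem for a solenoidal pair $W$:
\begin{equation}\label{eq:W}
\partial_tW=\cL W+\nu\Delta_LW+|\nabla_L|\cQ(W,W),\qquad W(0)=W_\ini .
\end{equation}

\subsection{Norms and main estimates}

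Set
$\|f\|_{E^m}=\|\lambda f\|_{L^\infty H^m}+\nu^{1/6}\|\lambda f\|_{L^2H^m}$.
Let $\cX$ be the Banach space of real solenoidal pairs $W\in C([0,\infty);H^s)$
with finite norm
\[
\|W\|_{\cX}=\underbrace{\nu^{1/3}\|W_{\neq}\|_{E^s}}_{\text{high norm}}
+\underbrace{\|W_{\neq}\|_{E^{s-n}}}_{\text{low norm}}
+\underbrace{\|W_0\|_{L^\infty H^s}+\nu^{1/2}\|\nabla W_0\|_{L^2H^s}}_{\text{zero mode}} .
\]
Let $\cY$ be the space of real solenoidal pairs $G$ with finite norm
\[
\|G\|_{\cY}=\|\lambda G_{\neq}\|_{L^2H^s}+\|G_0\|_{L^2H^s}.
\]
The next two propositions are proved in Secs.~\ref{sec:energy}
and~\ref{sec:nonlinear}.

\begin{proposition}\label{prop:lin}
For divergence free $W_\ini\in H^s$ and $G\in\cY$, the problem
\begin{equation}\label{eq:forced}
\partial_tW=\cL W+\nu\Delta_LW+|\nabla_L|G,\qquad W(0)=W_\ini,
\end{equation}
has a unique solution $W\in\cX$. With a universal constant $C_1$,
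\[
\|W\|_{\cX}+\|\nabla_{X,Z}W^2_{\neq}\|_{E^{s-1}}
\le C_1\big(\|W_\ini\|_{H^s}+\nu^{-1/2}\|G\|_{\cY}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:bil}
There is $C_2$, depending only on $s$, such that for all $W,W'\in\cX$,
\[
\|\cQ(W,W')\|_{\cY}\le C_2\,\nu^{-1/2}\|W\|_{\cX}\|W'\|_{\cX}.
\]
\end{proposition}

\subsection{Fixed point argument}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $W\in\cX$, let $\Phi(W)$ be the solution of \eqref{eq:forced} with
$G=\cQ(W,W)$. Take $c_0=(8C_1^2C_2)^{-1}$ and $R=2C_1\epsilon$, so that
$C_1C_2\nu^{-1}R\le1/4$. For $W,W'$ in the closed ball of radius $R$ in $\cX$, the
two propositions give
\begin{align*}
\|\Phi(W)\|_{\cX}&\le C_1\epsilon+C_1C_2\nu^{-1}R^2\le R,\\
\|\Phi(W)-\Phi(W')\|_{\cX}&\le2C_1C_2\nu^{-1}R\,\|W-W'\|_{\cX}
\le\tfrac12\|W-W'\|_{\cX}.
\end{align*}
Hence $\Phi$ has a fixed point $W$, which is a global solution of \eqref{eq:W}.
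Applying Proposition~\ref{prop:lin} to it once more, we get
\begin{equation}\label{eq:final}
\|W\|_{\cX}+\|\nabla_{X,Z}W^2_{\neq}\|_{E^{s-1}}\le2C_1\epsilon .
\end{equation}

For uniqueness, let $D$ be the difference between $W$ and another solution in
$C([0,T];H^s)$ with the same data. In the $L^2$ energy estimate for $D$, the terms
containing $\alpha$ cancel, and so do the transport terms in which the derivative
falls on $D$. This leaves
$\frac{d}{dt}\|D\|_{L^2}^2\les(1+\|\nabla_LW\|_{L^\infty})\|D\|_{L^2}^2$. The
coefficient is bounded on $[0,T]$ because $s\ge3$, so $D=0$.

It remains to read off \eqref{eq:main} from \eqref{eq:final}. The second term of
\eqref{eq:final} gives \eqref{eq:mainA}, since $s-1=N+1$. The low norm gives
\eqref{eq:mainC}, since $s-n=N''+2$. The zero mode norm gives \eqref{eq:mainD},
since $W_0=(u_0,b_0)$. Finally $s-n=N'+1$, so the low norm and \eqref{eq:damping}
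give $\jap{t}\|W^2_{\neq}(t)\|_{H^{N'}}\les\epsilon$. As
$\jap{t}^{-1}\in L^2(0,\infty)$, this bounds both terms in \eqref{eq:mainB}.
\end{proof}

\section{Linear energy estimate}\label{sec:energy}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
For almost every $\xi$, the Fourier transform of \eqref{eq:forced} is a linear ODE
with locally integrable forcing. Its unique solution is
\begin{equation}\label{eq:duhamel}
\hat W(t)=S_\nu(t,0)\hat W_\ini+\int_0^tS_\nu(t,\tau)\,|\xi_\tau|\,\hat G(\tau)\,d\tau .
\end{equation}
Here $\hat W_\ini\in\Sigma_0$ and $\hat G(\tau)\in\Sigma_\tau$, so
$\hat W(t)\in\Sigma_t$. We shall bound all the required quantities by one scalar
function.

Let $f\in\Sigma_\tau$ and $w=S_\nu(t,\tau)f$. If $k=0$, then \eqref{eq:Sdioph} and
\eqref{eq:enhanced} give $|w|\les e^{-\int_\tau^t\Gamma}|f|$. If $k\ne0$, then
\[
e^{\theta(t-\tau)}\Big(\nu^{1/3}|w|+\jap{\xi}^{-n}|w|
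 +\kappa\jap{\xi}^{-1}|w_2|\Big)\les e^{-\int_\tau^t\Gamma}|f| .
\]
The three terms are bounded by combining \eqref{eq:enhanced} with
\eqref{eq:Stime}, \eqref{eq:Sdioph} and \eqref{eq:S2}, respectively. For the first
we also use $\nu^{1/3}(1+t-\tau)\le1+\theta(t-\tau)$.

Now put $g(t)=e^{\theta t}|\hat G(t)|$ and
\[
\Psi(t)=e^{-\int_0^t\Gamma}\,|\hat W_\ini|
+\int_0^te^{-\int_\tau^t\Gamma}\,|\xi_\tau|\,g(\tau)\,d\tau .
\]
Inserting the preceding bounds in \eqref{eq:duhamel} yields
\begin{equation}\label{eq:major}
\begin{aligned}
|\hat W|&\les\Psi&&(k=0),\\
\lambda\Big(\nu^{1/3}|\hat W|+\jap{\xi}^{-n}|\hat W|
 +\kappa\jap{\xi}^{-1}\big|\widehat{W^2}\big|\Big)&\les\Psi&&(k\ne0).
\end{aligned}
\end{equation}
The function $\Psi$ solves $\dot\Psi+\Gamma\Psi=|\xi_t|g$. Since
$2|\xi_t|g\Psi\le\frac\nu2|\xi_t|^2\Psi^2+\frac2\nu g^2$, we have
$\frac{d}{dt}\Psi^2+\Gamma\Psi^2\le\frac2\nu g^2$, and therefore
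\begin{equation}\label{eq:Psi}
\sup_{t\ge0}\Psi^2+\int_0^\infty\Gamma\,\Psi^2\,dt
\le2|\hat W_\ini|^2+\frac4\nu\int_0^\infty g^2\,dt .
\end{equation}
Multiply \eqref{eq:Psi} by $\jap{\xi}^{2s}$ and integrate in $\xi$. The right-hand
side is then at most $2\|W_\ini\|_{H^s}^2+4\nu^{-1}\|G\|_{\cY}^2$. On the left,
$\Gamma=\frac\nu2|\xi|^2$ for $k=0$, so the first line of \eqref{eq:major}
controls the zero mode norm. For $k\ne0$ we have $\Gamma\ge\nu^{1/3}$, so the
second line controls $\nu^{1/3}\|W_{\neq}\|_{E^s}$, $\|W_{\neq}\|_{E^{s-n}}$ and
$\|\nabla_{X,Z}W^2_{\neq}\|_{E^{s-1}}$. This proves the estimate, and every
constant used was universal.

Finally, $W$ is real because \eqref{eq:forced} has real coefficients and data. It
lies in $C([0,\infty);H^s)$ by dominated convergence, since $\hat W(\cdot,\xi)$ is
continuous and $|\hat W|\les\nu^{-1/3}\sup_t\Psi$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

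We use the standard product estimate
\begin{equation}\label{eq:product}
\|fg\|_{H^s}\les_s\|f\|_{H^s}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^s}.
\end{equation}
It follows from $\jap{\xi}^s\les_s\jap{\xi'}^s+\jap{\xi-\xi'}^s$, Young's
convolution inequality, and $\|\hat f\|_{L^1}\les\|f\|_{H^2}$.

\begin{proof}[Proof of Proposition~\ref{prop:bil}]
Normalize $\|W\|_{\cX}=\|W'\|_{\cX}=1$. Split $W_0=\overline W+\widetilde W$, where
$\overline W=\int_\T W_0\,dZ$. By the definition of the norm, the inequality
$s-n\ge2$, and Poincar\'e's inequality in $Z$,
\begin{equation}\label{eq:four}
\|\lambda W_{\neq}\|_{L^2H^s}\le\nu^{-1/2},\quad
\|W_{\neq}\|_{L^\infty H^2}\le1,\quad
\|W_0\|_{L^\infty H^s}\le1,\quad
\|\widetilde W\|_{L^2H^s}\le\nu^{-1/2}.
\end{equation}
The same holds for $W'$. We expand $\cQ(W,W')$ by bilinearity and apply
\eqref{eq:Qbound}, \eqref{eq:product} and \eqref{eq:four} to each piece. In the
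first two cases we also use $\|G\|_{\cY}\le2\|\lambda G\|_{L^2H^s}$.

\emph{Two nonzero modes.} We have
\[
\|\cQ(W_{\neq},W'_{\neq})\|_{\cY}
\les_s\|\lambda W_{\neq}\|_{L^2H^s}\|W'_{\neq}\|_{L^\infty H^2}
+\|W_{\neq}\|_{L^\infty H^2}\|\lambda W'_{\neq}\|_{L^2H^s}\le2\nu^{-1/2}.
\]

\emph{One zero mode.} We have
\[
\|\cQ(W_{\neq},W'_0)\|_{\cY}
\les_s\|\lambda W_{\neq}\|_{L^2H^s}\|W'_0\|_{L^\infty H^s}\le\nu^{-1/2},
\]
and the same argument bounds $\cQ(W_0,W'_{\neq})$.

\emph{Two zero modes.} The pairs $\overline W$ and $\overline{W'}$ depend only on
$(t,Y)$, so only $j=2$ can contribute to $\cQ(\overline W,\overline{W'})$ in
\eqref{eq:Q}. By incompressibility the second components of $\overline W$ are
constant in $Y$. They lie in $L^2$, so they vanish. Hence
$\cQ(\overline W,\overline{W'})=0$, and
\[
\cQ(W_0,W'_0)=\cQ(\widetilde W,W'_0)+\cQ(\overline W,\widetilde{W'}).
\]
This function is independent of $X$, so its $\cY$ norm carries no weight
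$\lambda$. Therefore
\[
\|\cQ(W_0,W'_0)\|_{\cY}
\les_s\|\widetilde W\|_{L^2H^s}\|W'_0\|_{L^\infty H^s}
+\|W_0\|_{L^\infty H^s}\|\widetilde{W'}\|_{L^2H^s}\le2\nu^{-1/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Delete the low norm from the definition of $\cX$. Proposition~\ref{prop:lin}
remains valid, because the bound for $k\ne0$ in \eqref{eq:Sdioph} was used only for
that term. In \eqref{eq:four} the second bound is replaced by
$\|W_{\neq}\|_{L^\infty H^2}\le\nu^{-1/3}$, which comes from the high norm. So
Proposition~\ref{prop:bil} holds with $C_2\nu^{-1/3}$ in place of $C_2$. The
argument of Sec.~\ref{sec:fixed} then gives \eqref{eq:final} for
$\epsilon\le c_0\nu^{4/3}$, and the stated bounds follow.
\end{proof}

\end{document}
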